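\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Gumbel Limit for\\ Sample Autocovariances of Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao and Wu proved that the maximum deviation of the sample autocovariances of a stationary causal process is asymptotically Gumbel. We give a short, self-contained proof. It rests on a maximal inequality in which the Cauchy--Schwarz inequality removes the lag from a random variance bound. This reduces the problem, in one step, to a bounded $m$-dependent process, which is then compared directly with a Gaussian one. The conditions linking the number of lags to the moments and the dependence turn out to be unnecessary, and the same argument gives the limit law of the maximum over all lags.
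\end{abstract}

\section{Introduction}

Let $(X_i)_{i\in\Z}$ be a stationary process with mean zero and autocovariances $\gamma_k=\E X_0X_k$, observed at times $1,\dots,n$. For $1\le k<n$ put
\[
 \hat\gamma_k=\frac1n\sum_{i=k+1}^nX_{i-k}X_i,\qquad
 T_k=\sqrt n\,\bigl[\hat\gamma_k-(1-k/n)\gamma_k\bigr].
\]
Simultaneous confidence bands for the $\gamma_k$, and tests for serial correlation, call for the distribution of $\max_{1\le k\le s_n}|T_k|$ when the number of lags $s_n$ grows with $n$.

\subsection{The $\LL^\infty$ Theory}

\citet{Wu09} showed that at large lags the $T_k$ have the limiting covariances of the Gaussian sequence
\begin{equation}\label{eq:G}
 G_k=\sum_{i\in\Z}\gamma_i\zeta_{i-k},\qquad
 \E G_kG_{k+h}=\sigma_h:=\sum_{i\in\Z}\gamma_i\gamma_{i+h},
\end{equation}
where the $\zeta_i$ are iid standard normal. He conjectured that their maximum is asymptotically Gumbel, with the norming constants
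\[
 a_r=(2\log r)^{-1/2},\qquad
 b_r=(2\log r)^{1/2}-(8\log r)^{-1/2}(\log\log r+\log4\pi)
\]
taken at $r=2s_n$. \citet{Jirak} confirmed this for linear processes and logarithmically many lags. \citet[Theorem 1]{XW11} proved it for nonlinear processes and $s_n=O(n^\eta)$, where the admissible $\eta<1$ depends on the moments and the dependence; the published version is \citet{XW14}. Their proof uses big and small blocks, a hierarchy of $m$-dependent approximations with three regimes of lags, tail inequalities of Nagaev and Haeusler, multivariate moderate deviations, and inclusion--exclusion supported by estimates of Gaussian orthant probabilities.

Later work has used Gaussian approximation in high dimension, developed for time series by \citet{ZW17} among others. \citet{ZPP} treat sample autocovariances in this way, without strict stationarity. Their Theorem 2 (in the arXiv version) requires eight moments and $\eta<1/24$, so it does not recover the theorem of Xiao and Wu. For the maximum over all $k<n$, \citet{Schmidt} found the first-order asymptotics when the $X_i$ are independent random signs.

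\subsection{Relations with Concentration and Stein's Method}

The restrictions on $\eta$ in \citet{XW11} come from adding up polynomial tail bounds over the lags. We avoid this. Each $T_k$ is sub-Gaussian relative to a random variance, and \emph{all these variances are dominated by one random variable that does not involve $k$} (Proposition~\ref{prop:key}). The heavy tails are therefore paid for once, and the number of lags costs only a factor $\sqrt{\log s_n}$. We have not found this observation in earlier work.

The other tools are known, and we prove the versions that we need. The exponential inequality behind Proposition~\ref{prop:max} is Lemma~1 of \citet{KS}, which builds on the symmetry argument of \citet{Pena}. Lemma~\ref{lem:stein} is a sup-norm form of the method of \citet{Chatterjee}, in the martingale and interpolation version of \citet{Dung}. The smoothing of the maximum is in the spirit of \citet{CCK}, and Lemma~\ref{lem:berman} is the two-sided form of the inequality of \citet{Berman}. From \citet{Wu09} and \citet{XW11} we keep the ideas of approximating by an $m$-dependent process, discarding the small lags, and comparing with $(G_k)$. None of their results is used.

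\subsection{A Summary of the Paper}

Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Two normal comparison lemmas are proved in Section~\ref{sec:normal}. The $\LL^2$ theory of \citet{XW11}, on Box--Pierce statistics, is a separate matter and is not considered.

\section{Main Results}\label{sec:main}

We work in the framework of \citet{Wu05}. A process is \emph{causal} if $X_i=g(\dots,\epsilon_{i-1},\epsilon_i)$, where the innovations $\epsilon_i$ are iid and $g$ is measurable. Let $(\epsilon_i')$ be an independent copy of $(\epsilon_i)$. For a function $f$ of the innovations, $\Omega_jf$ denotes $f$ with $\epsilon_j$ replaced by $\epsilon_j'$, and $D_jf=f-\Omega_jf$. With $\|\cdot\|_p$ the $\LL^p$ norm, the physical dependence measures and their tail sums are
\[
 \delta_p(a)=\|D_0X_a\|_p,\qquad \Theta_p(m)=\sum_{a\ge m}\delta_p(a),\qquad \Theta_p=\Theta_p(0).
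\]
Our standing assumption is that $(X_i)$ is causal and that, for some $p>4$ and $\alpha>0$,
\begin{equation}\label{eq:A}
 \E X_0=0,\qquad 0<\|X_0\|_p<\infty,\qquad \Theta_4(m)=O(m^{-\alpha}).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}. If $s_n\to\infty$ and $s_n\log s_n=o(n)$, then for all $x\in\R$,
\[
 \lim_{n\to\infty}P\Bigl(\max_{1\le k\le s_n}|T_k|\le\sqrt{\sigma_0}\,(a_{2s_n}x+b_{2s_n})\Bigr)=\exp(-e^{-x}).
\]
\end{theorem}

\begin{remark}
Theorem~1 of \citet{XW11} has the same conclusion. It assumes $\E X_0=0$, $X_0\in\LL^p$ with $p>4$, $\Theta_p(m)=O(m^{-\alpha})$, a rate $O(m^{-\alpha'})$ for a second dependence functional, and $s_n\to\infty$, $s_n=O(n^\eta)$ with
\[
 0<\eta<1,\qquad \eta<\alpha p/2,\qquad \eta\min\{2(p-2-\alpha p),\,(1-2\alpha')p\}<p-4 .
\]
The trivial case $X_0=0$ is tacitly excluded there. Since $\Theta_4(m)\le\Theta_p(m)$, Theorem~\ref{thm:main} contains that result, and only the first of the three inequalities is needed.
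\end{remark}

For the maximum over all lags, \citet[Theorem 2]{XW11} determined the order of magnitude under an extra condition, and noted that their method did not seem to give a limit law. The proof of Theorem~\ref{thm:main} gives one after a few more lines.

\begin{theorem}\label{thm:all}
Assume \eqref{eq:A} and let $r_n=n/\log n$. Then for all $x\in\R$,
\[
 \lim_{n\to\infty}P\Bigl(\max_{1\le k<n}|T_k|\le\sqrt{\sigma_0}\,(a_{2r_n}x+b_{2r_n})\Bigr)=\exp(-e^{-x}).
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

We write $|x|_\infty=\max_k|x_k|$ for a vector $x$, and $\bar\Phi(v)=P(|\zeta_0|>v)$. Constants $C$ may change from line to line but never depend on $n$ or on the lags. Let $\E_j=\E(\,\cdot\mid\epsilon_i,\ i\le j)$ and
\[
 \PP^jf=\E_jf-\E_{j-1}f=\E_jD_jf .
\]
For a square integrable function $f$ of the innovations, $f-\E f=\sum_j\PP^jf$ almost surely and in $\LL^2$, and the terms are orthogonal. Applied to $X_0$ and $X_k$, this gives $|\gamma_k|\le\sum_{a\ge0}\delta_2(a)\delta_2(a+|k|)$. Hence
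\begin{equation}\label{eq:sum}
 \sum_{k\in\Z}|\gamma_k|\le\Theta_4^2,\qquad \sum_{h\in\Z}|\sigma_h|\le\Theta_4^4 .
\end{equation}

\subsection{Two Maximal Inequalities}

\begin{proposition}\label{prop:max}
Let $f_1,\dots,f_d$ be square integrable functions of the innovations, and let $Q(f)=\sum_j\E_j(D_jf)^2$. Then
\[
 \E\max_{k\le d}|f_k-\E f_k|\le\Bigl[2\log(2d)\;\E\max_{k\le d}Q(f_k)\Bigr]^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\lambda\in\R$. Exchanging $\epsilon_j$ and $\epsilon_j'$ shows that $D_jf$ is symmetric given $(\epsilon_i)_{i<j}$. By Jensen's inequality for $\E_j$, and since $\cosh y\le e^{y^2/2}$,
\[
 \E_{j-1}e^{\lambda\PP^jf-\lambda^2\E_j(D_jf)^2/2}
 \le\E_{j-1}e^{\lambda D_jf-\lambda^2(D_jf)^2/2}
 =\E_{j-1}\bigl[\cosh(\lambda D_jf)\,e^{-\lambda^2(D_jf)^2/2}\bigr]\le1 .
\]
Multiplying over $j$ and using Fatou's lemma, we get $\E e^{\lambda(f-\E f)-\lambda^2Q(f)/2}\le1$. For $\lambda>0$,
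\[
 \lambda\max_k|f_k-\E f_k|\le\log\sum_{k,\pm}e^{\pm\lambda(f_k-\E f_k)-\lambda^2Q(f_k)/2}+\frac{\lambda^2}2\max_kQ(f_k).
\]
By Jensen's inequality the logarithm has mean at most $\log(2d)$. Take expectations and optimize over $\lambda$.
\end{proof}

Fix $q\in(4,p)$. For causal processes $U,V$ with the same innovations, define
\[
 N(U)=\|U_0\|_q+\sum_{a\ge0}\|D_0U_a\|_4,\qquad
 T_k(U,V)=\frac1{\sqrt n}\sum_{i=k+1}^n(U_{i-k}V_i-\E U_{i-k}V_i).
\]
The form $T_k(\cdot,\cdot)$ is bilinear, and $T_k=T_k(X,X)$.

\begin{proposition}\label{prop:key}
If $N(U)$ and $N(V)$ are finite and $1\le s<n$, then
\[
 \E\max_{1\le k\le s}|T_k(U,V)|\le C_q\sqrt{\log(2s)}\;N(U)\,N(V).
\]
\end{proposition}

\begin{proof}
We have $D_j(U_tV_{t+k})=(D_jU_t)V_{t+k}+(\Omega_jU_t)D_jV_{t+k}$. Index each term by the distance $a\ge0$ from $j$ to the time of the differenced factor. Then $\sqrt n\,D_jT_k(U,V)=\sum_{a\ge0}(A_{jka}+B_{jka})$, where
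\[
 A_{jka}=(D_jU_{j+a})V_{j+a+k}\,I\{1\le j+a\le n-k\},\qquad
 B_{jka}=(\Omega_jU_{j+a-k})(D_jV_{j+a})\,I\{k<j+a\le n\}.
\]
By Minkowski's inequality,
\begin{equation}\label{eq:mink}
 \bigl[n\,Q(T_k(U,V))\bigr]^{1/2}\le\sum_{a\ge0}\Bigl(\sum_j\E_jA_{jka}^2\Bigr)^{1/2}+\sum_{a\ge0}\Bigl(\sum_j\E_jB_{jka}^2\Bigr)^{1/2}.
\end{equation}
Let $V_t^*=\sup_j\E_j(V_t^4)$. Doob's inequality in $\LL^{q/4}$ gives $\E V_t^*\le C_q\|V_0\|_q^4$. Put $t=j+a$ and apply the Cauchy--Schwarz inequality, first to $\E_j$ and then to the sum:
\begin{equation}\label{eq:lagfree}
 \sum_j\E_jA_{jka}^2\le\sum_{t=1}^{n-k}\bigl[\E_{t-a}(D_{t-a}U_t)^4\bigr]^{1/2}(V_{t+k}^*)^{1/2}
 \le\Bigl[\sum_{t=1}^n\E_{t-a}(D_{t-a}U_t)^4\Bigr]^{1/2}\Bigl[\sum_{t=1}^nV_t^*\Bigr]^{1/2}.
\end{equation}
The right side does not depend on $k$, and its mean is at most $C_q\,n\|D_0U_a\|_4^2\|V_0\|_q^2$. The same bound holds for $B$ with $U$ and $V$ exchanged, because $\E_j(\Omega_jU_t)^4=\E_{j-1}(U_t^4)\le U_t^*$. Taking in \eqref{eq:mink} the maximum over $k$ and then the $\LL^2$ norm, we obtain
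\[
 \Bigl[\E\max_kQ(T_k(U,V))\Bigr]^{1/2}\le C_q\sum_{a\ge0}\bigl(\|D_0U_a\|_4\|V_0\|_q+\|D_0V_a\|_4\|U_0\|_q\bigr)\le C_qN(U)N(V).
\]
Now apply Proposition~\ref{prop:max}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Outline}

Rescale $X$ so that $\sigma_0=1$. The three steps below hold for any $s=s_n\to\infty$ with $s<n$. Set
\[
 m=\bigl\lceil e^{\sqrt{\log s}}\,\bigr\rceil,\qquad K=\{2m,\dots,s\},\qquad \theta=2/\log s .
\]
Call a quantity \emph{negligible} if it is $O((\log s)^{-A})$ for every $A$. Both $m^{-c}$ and $m^cn^{-1/2}$ are negligible for every $c>0$, and multiplication by a power of $\log s$ preserves negligibility.

\paragraph{Step 1: Bounded $m$-dependent approximation.}
Let $\tau(y)$ be the point of $[-m/2,m/2]$ nearest to $y$, let $\HH_i=\E(\,\cdot\mid\epsilon_{i-m+1},\dots,\epsilon_i)$, and define
\[
 Y_i=\HH_i\tau(X_i)-\E\tau(X_i),\qquad W_k=T_k(Y,Y).
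\]
Then $\E Y_i=0$, $|Y_i|\le m$, and $Y_i$ depends only on $\epsilon_{i-m+1},\dots,\epsilon_i$. Write $\tilde\gamma_k$ and $\tilde\sigma_h$ for the analogues of $\gamma_k$ and $\sigma_h$ for $Y$.

\begin{lemma}\label{lem:1}
We have $\sum_k|\tilde\gamma_k|\le\Theta_4^2$. Both $\E\max_{k\le s}|T_k-W_k|$ and $\sup_h|\sigma_h-\tilde\sigma_h|$ are negligible.
\end{lemma}

\paragraph{Step 2: Gaussian approximation.}
Let $Z_k=\sqrt{1-k/n}\,G_k$, with $G_k$ as in \eqref{eq:G}. Let $\h T$, $\h W$ and $\h Z$ be the vectors with coordinates $T_k$, $W_k$ and $Z_k$, $k\in K$.

\begin{lemma}\label{lem:2}
Uniformly in $u\in\R$,
\[
 P(|\h Z|_\infty\le u-2\theta)-o(1)\le P(|\h T|_\infty\le u)\le P(|\h Z|_\infty\le u+2\theta)+o(1).
\]
\end{lemma}

\paragraph{Step 3: The Gaussian maximum.}
Let $\Lambda(v)=\sum_{k\in K}\bar\Phi(v_k)$, where $v_k=v/\sqrt{1-k/n}$.

\begin{lemma}\label{lem:3}
If $v\sim\sqrt{2\log s}$, then $P(|\h Z|_\infty\le v)=e^{-\Lambda(v)}+o(1)$.
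\end{lemma}

\subsubsection{Step 1: Bounded $m$-dependent approximation}

\begin{proof}[Proof of Lemma~\ref{lem:1}]
The map $\tau$ is $1$-Lipschitz and conditional expectations are contractions, so $\|D_0Y_a\|_4\le\delta_4(a)$ and $\|Y_0\|_r\le2\|X_0\|_r$ for $1\le r\le p$. Thus $N(Y)\le2N(X)$, and \eqref{eq:sum} holds for $Y$ with the same $\Theta_4$.

The telescoping sum $X_0-\HH_0X_0=\sum_{a\ge m}\E(D_{-a}X_0\mid\epsilon_{-a},\dots,\epsilon_0)$ has $\LL^4$ norm at most $\Theta_4(m)$. Therefore
\[
 \|X_0-Y_0\|_4\le\Theta_4(m)+2\|X_0-\tau(X_0)\|_4=O(m^{-c}),\qquad c=\min(\alpha,\,p/4-1).
\]
Since $\|X_0-Y_0\|_p\le3\|X_0\|_p$, H\"older's inequality shows that $\|X_0-Y_0\|_q$ is negligible. Splitting the next sum at $a=\lceil m^{c/2}\rceil$ gives
\[
 \sum_{a\ge0}\|D_0(X_a-Y_a)\|_4\le2\sum_{a\ge0}\min\{\|X_0-Y_0\|_4,\,\delta_4(a)\}=O(m^{-c/2}+m^{-\alpha c/2}).
\]
So $N(X-Y)$ is negligible. The claim on $T_k-W_k=T_k(X-Y,X)+T_k(Y,X-Y)$ now follows from Proposition~\ref{prop:key}. Finally,
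$|\sigma_h-\tilde\sigma_h|\le2\Theta_4^2\sup_k|\gamma_k-\tilde\gamma_k|\le C\|X_0-Y_0\|_2$.
\end{proof}

\subsubsection{Step 2: Gaussian approximation}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
\emph{Covariances.} Let $k\le l$ belong to $K$. Then $\tilde\gamma_k=\tilde\gamma_l=0$, and
\[
 \E(Y_{i-k}Y_iY_{j-l}Y_j)=\tilde\gamma_{i-j}\,\tilde\gamma_{i-j+l-k}.
\]
Indeed, if $|i-j|\ge m$, the later of $Y_i,Y_j$ is independent of the other three factors, and both sides vanish. If $|i-j|<m$, then $(Y_i,Y_j)$ is independent of $(Y_{i-k},Y_{j-l})$. The right side is zero unless $|i-j|<m$ and $l-k<2m$. In that case each value of $i-j$ is taken by $n-l+O(m)=\sqrt{(n-k)(n-l)}+O(m)$ pairs with $k<i\le n$, $l<j\le n$. Hence, uniformly in $k$ and $l$,
\[
 \Cov(W_k,W_l)=\sqrt{(1-k/n)(1-l/n)}\;\tilde\sigma_{l-k}+O(m/n).
\]
By Lemma~\ref{lem:1}, $\max_{k,l\in K}|\Cov(W_k,W_l)-\Cov(Z_k,Z_l)|$ is negligible.

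\emph{Concentration.} The vector $\h W$ depends on $\epsilon_j$, $j\in J=\{2-m,\dots,n\}$, and $|J|\le2n$ for large $n$. Each $\epsilon_j$ enters at most $2m$ of the products $Y_{i-k}Y_i$ in $W_k$, so
\[
 |D_j\h W|_\infty\le b:=4m^3/\sqrt n .
\]
Consider $\Gamma_{kl}=\sum_{j\in J}(\PP^jW_k)(D_jW_l)$, which has mean $\Cov(W_k,W_l)$ by Lemma~\ref{lem:stein}. Its $j$th term is bounded by $b^2$. This term involves the pair $(\epsilon_i,\epsilon_i')$ only if $i-j$ is at distance less than $m$ from one of $0,\pm k,\pm l$. Replacing one pair thus changes at most $10m$ terms, and changes $\Gamma_{kl}$ by at most $20mb^2$. Proposition~\ref{prop:max}, with the pairs as innovations, gives
\[
 \E\max_{k,l\in K}|\Gamma_{kl}-\E\Gamma_{kl}|\le Cmb^2\sqrt{n\log s}=O\bigl(m^7\sqrt{(\log s)/n}\,\bigr).
\]
So $\E\max_{k,l}|\Gamma_{kl}-\Cov(Z_k,Z_l)|$ is negligible. So is $|J|b^3=O(m^9n^{-1/2})$.

\emph{Smoothing.} For $v\in\R$ and $x\in\R^K$, let
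\[
 F_v(x)=e^{-S(x)},\qquad S(x)=2e^{-\beta v}\sum_{k\in K}\cosh(\beta x_k),\qquad\beta=(\log s)^2 .
\]
Since $e^{\beta(|x|_\infty-v)}\le S(x)\le2s\,e^{\beta(|x|_\infty-v)}$ and $e^{\beta\theta}=s^2$,
\begin{equation}\label{eq:sandwich}
 I\{|x|_\infty\le v-\theta\}-2/s\le F_v(x)\le I\{|x|_\infty\le v+\theta\}+2/s .
\end{equation}
For $r=1,2,3$, the absolute values of the $r$th order partial derivatives of $F_v$ sum to at most $\beta^r(S+3S^2+S^3)e^{-S}\le C\beta^r$. Hence $|\E F_v(\h T)-\E F_v(\h W)|\le C\beta\,\E|\h T-\h W|_\infty$ is negligible by Lemma~\ref{lem:1}. By Lemma~\ref{lem:stein} and the preceding paragraph, $|\E F_v(\h W)-\E F_v(\h Z)|$ is negligible too. Both bounds are uniform in $v$, and the lemma follows from \eqref{eq:sandwich} with $v=u\pm\theta$.
\end{proof}

\subsubsection{Step 3: The Gaussian maximum}

\begin{proof}[Proof of Lemma~\ref{lem:3}]
We have $\rho:=\sup_{h\ge1}|\sigma_h|<1$. Otherwise, since $\sigma_h\to0$, some $h\ge1$ would satisfy $G_h=\pm G_0$, and then $|\sigma_{jh}|=1$ for all $j$, contrary to \eqref{eq:sum}. The event $\{|\h Z|_\infty\le v\}$ is $\{|G_k|\le v_k,\ k\in K\}$, and $v_k\ge v$. By Lemma~\ref{lem:berman} and \eqref{eq:sum},
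\[
 \Bigl|P(|\h Z|_\infty\le v)-\prod_{k\in K}\bigl(1-\bar\Phi(v_k)\bigr)\Bigr|\le Cs\,e^{-v^2/(1+\rho)}=s^{1-2/(1+\rho)+o(1)}\to0 .
\]
The product differs from $e^{-\Lambda(v)}$ by at most $\sum_k\bar\Phi(v_k)^2\le se^{-v^2}\to0$.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\sim\sqrt{2\log s}$. By Proposition~\ref{prop:key}, $\E\max_{k<2m}|T_k|=O(\sqrt{\log m})=o(u)$, so $P(\max_{k<2m}|T_k|>u)\to0$. Together with Lemmas~\ref{lem:2} and \ref{lem:3}, this gives
\begin{equation}\label{eq:final}
 e^{-\Lambda(u-2\theta)}-o(1)\le P\Bigl(\max_{1\le k\le s}|T_k|\le u\Bigr)\le e^{-\Lambda(u+2\theta)}+o(1).
\end{equation}
From $\bar\Phi(w)\sim\sqrt{2/\pi}\,w^{-1}e^{-w^2/2}$ we get, as $r\to\infty$,
\begin{equation}\label{eq:tail}
 r\,\bar\Phi\bigl(a_{2r}x+b_{2r}+o(1/\sqrt{\log r}\,)\bigr)\to e^{-x}.
\end{equation}
Take $u=a_{2s}x+b_{2s}$ and $v=u\pm2\theta$. Since $s\log s=o(n)$, we have $v_k=u+o(1/\sqrt{\log s}\,)$ uniformly in $k\in K$. As $|K|\sim s$, \eqref{eq:tail} gives $\Lambda(v)\to e^{-x}$, and \eqref{eq:final} completes the proof.
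\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}
The bounds \eqref{eq:final} did not use $s\log s=o(n)$. Apply them with $s=n-1$, $r=n/\log n$ and $u=a_{2r}x+b_{2r}$, and let $v=u\pm2\theta$. Then $v^2\sim2\log n$, and $r\bar\Phi(v)\to e^{-x}$ by \eqref{eq:tail}. For $y>0$ and $k=\lceil yr\rceil$, let $\psi_n(y)=\bar\Phi(v_k)/\bar\Phi(v)$ if $k\in K$, and $\psi_n(y)=0$ otherwise, so that
\[
 \Lambda(v)=r\bar\Phi(v)\int_0^\infty\psi_n(y)\,dy .
\]
For fixed $y$ we have $k\in K$ eventually, and $v_k^2-v^2=v^2k/(n-k)\to2y$. Thus $\psi_n(y)\to e^{-y}$. Since $e^{w^2/2}\bar\Phi(w)$ decreases in $w\ge0$, we also have $\psi_n(y)\le e^{-v^2k/(2n)}\le e^{-y/2}$ for all $y$ when $n$ is large. By dominated convergence, $\Lambda(v)\to e^{-x}$.
\end{proof}

\section{Two Normal Comparison Lemmas}\label{sec:normal}

The first lemma compares a function of independent variables with a Gaussian vector. The second compares a Gaussian vector with one that has independent coordinates. In both, $K$ is any finite index set.

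\begin{lemma}\label{lem:stein}
Let $\h W=(W_k)_{k\in K}$ be a bounded, centered function of finitely many innovations $(\epsilon_j)_{j\in J}$, with $|D_j\h W|_\infty\le b$ for all $j$. Let $\h Z\sim\mathcal N(0,\Sigma)$ in $\R^K$. Let $F$ be a smooth function whose $r$th order partial derivatives have absolute sum at most $L_r$ at every point, $r=1,2,3$. Then $\Gamma_{kl}=\sum_{j\in J}(\PP^jW_k)(D_jW_l)$ has mean $\Cov(W_k,W_l)$, and
\[
 |\E F(\h W)-\E F(\h Z)|\le L_2\,\E\max_{k,l}|\Gamma_{kl}-\Sigma_{kl}|+L_3|J|b^3 .
\]
\end{lemma}

\begin{proof}
The integral of $\PP^jW_k$ over $\epsilon_j$ is zero, and $\Omega_j\h W$ does not involve $\epsilon_j$. Since $W_k=\sum_j\PP^jW_k$, every continuous function $H$ satisfies
\begin{equation}\label{eq:ibp}
 \E[W_kH(\h W)]=\sum_{j\in J}\E\bigl[(\PP^jW_k)\{H(\h W)-H(\h W-D_j\h W)\}\bigr].
\end{equation}
The choice $H(x)=x_l$ proves the first claim. Now take $\h Z$ independent of all $\epsilon_j,\epsilon_j'$, and let $\xi_t=\sqrt t\,\h W+\sqrt{1-t}\,\h Z$. For $0<t<1$,
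\[
 2\frac{d}{dt}\E F(\xi_t)=\frac1{\sqrt t}\sum_k\E[W_k\partial_kF(\xi_t)]-\frac1{\sqrt{1-t}}\sum_k\E[Z_k\partial_kF(\xi_t)].
\]
By Gaussian integration by parts, the term subtracted equals $\sum_{k,l}\Sigma_{kl}\E\partial_k\partial_lF(\xi_t)$. In the first term apply \eqref{eq:ibp} conditionally on $\h Z$, and expand $\partial_kF(\xi_t-\sqrt t\,D_j\h W)$ about $\xi_t$ to first order with integral remainder. Since $|\PP^jW_k|\le b$, the result is $\sum_{k,l}\E[\Gamma_{kl}\partial_k\partial_lF(\xi_t)]$ with an error of at most $L_3|J|b^3/2$. Subtract and integrate over $t$.
\end{proof}

\begin{lemma}\label{lem:berman}
Let $(G_k)_{k\in K}$ be a centered Gaussian vector with unit variances and correlations $|\rho_{kl}|\le\rho<1$ for $k\ne l$. If $v_k\ge v>0$ for all $k$, then
\[
 \Bigl|P(|G_k|\le v_k,\ k\in K)-\prod_{k\in K}\bigl(1-\bar\Phi(v_k)\bigr)\Bigr|\le\frac{e^{-v^2/(1+\rho)}}{\sqrt{1-\rho^2}}\sum_{k<l}|\rho_{kl}| .
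\]
\end{lemma}

\begin{proof}
For $0\le t<1$, let $\varphi_t$ be the centered normal density with unit variances and correlations $t\rho_{kl}$. Differentiating its Fourier transform gives the identity $\partial_t\varphi_t=\sum_{k<l}\rho_{kl}\partial_k\partial_l\varphi_t$ of \citet{Plackett}. Integrate $\partial_k\partial_l\varphi_t$ over the box $\prod_i[-v_i,v_i]$, first in $x_k$ and $x_l$. In absolute value, the result is at most the sum of the $(k,l)$ marginal density at the four points $(\pm v_k,\pm v_l)$. The covariance matrix of this marginal has determinant at least $1-\rho^2$ and eigenvalues at most $1+\rho$. Each of the four values is therefore at most $(2\pi)^{-1}(1-\rho^2)^{-1/2}e^{-v^2/(1+\rho)}$. Integrate over $t$ and let $t\uparrow1$.
\end{proof}

\end{document}
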